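\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{\bf #1:}\ }

\begin{document}
\title{A short proof of energy decay for weakly dissipative
semilinear wave equations in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We give a short proof of the Nishii--Sunagawa--Terashita theorem on
logarithmic energy decay under the Agemi condition. One Lyapunov function
along outgoing rays yields global existence and decay together, so no
global estimate for the nonlinear problem has to be quoted.

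%==========================================================================
\section{Introduction and the result}
%==========================================================================
We study the energy
$\|u(t)\|_E^2=\frac12\int_{\R^2}|\pa u(t,x)|^2\,dx$ of the solution to
\begin{align}
&\Box u=F(\pa u), && t>0,\ x\in\R^2, \label{eq}\\
&u(0,x)=\eps f(x),\quad \pa_tu(0,x)=\eps g(x), && x\in\R^2. \label{data}
\end{align}
Here $\Box=\pa_t^2-\Delta$ and $\pa=(\pa_0,\pa_1,\pa_2)$ with
$\pa_0=\pa_t$. The functions $f,g\in C_0^\infty(\R^2)$ are real, and
$\eps>0$ is small. The function $F:\R^3\to\R$ is smooth, with
\[
F(p)=F_{\rm q}(p)+F_{\rm c}(p)+O(|p|^4)\qquad(p\to0)
\]
for homogeneous polynomials $F_{\rm q}$ and $F_{\rm c}$ of degrees two and
three.

We begin with the background. For $\omega$ on the unit circle $\Sph^1$, put
$\hat\omega=(-1,\omega_1,\omega_2)$ and $P(\omega)=F_{\rm c}(\hat\omega)$.
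The quadratic null condition is $F_{\rm q}(\hat\omega)\equiv0$, and the
cubic null condition is $P\equiv0$. When both hold, small solutions are
global (Godin~\cite{Go}). The cubic one can be relaxed to the Agemi
condition
\begin{align}
P(\omega)\ge0\quad\text{for all }\omega\in\Sph^1. \tag{{\bf A}}
\end{align}
This is due to Hoshiga~\cite{Hos} and Kubo~\cite{Kub} for $F_{\rm q}=0$,
and to Katayama, Matsumura and Sunagawa~\cite{KMS} under the quadratic null
condition. If $P$ is strictly positive, the energy decays like a negative
power of $\log t$ (see \cite{KMuS}, \cite{KMS}). Nishii, Sunagawa and
Terashita~\cite{NST} showed that such decay persists when $P$ has zeros, as
long as $P\not\equiv0$.

Their proof, the only one we know of, has two layers. The first is the a
priori estimate of \cite{KMS}. It uses null form estimates, the ghost weight
of Alinhac~\cite{Ali}, and linearized profile equations for the derivatives
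of $u$. The second layer returns to the profile equation, applies
Matsumura's lemma on differential inequalities, and splits the energy
integral at a time-dependent distance from the light cone. The case $P>0$
is quoted separately.

Our purpose is to replace both layers with one short argument. It proves
the theorem of \cite{NST} with an exponent that does not depend on $F$.

\begin{thm}\label{thm}
Let the quadratic null condition and $({\bf A})$ hold, and let
$P\not\equiv0$. There are $\eps_0,C>0$, depending only on $F$, $f$ and $g$,
such that for $0<\eps\le\eps_0$ the smooth solution to
\eqref{eq}--\eqref{data} is global and
\[
\|u(t)\|_E\le\frac{C\eps}{(1+\eps^2\log(t+2))^{\lambda}},\qquad t\ge0,
\]
with $\lambda=1/12$.
\end{thm}

\begin{rmk}
Three observations shorten the proof.
\begin{itemize}
\item[(1)]
The profile equation is $dU/dr=-PU^3/(2r)$ up to a remainder, and
$U^2+PU^4\log r$ is a Lyapunov function for it. The first term gives the
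bound needed for global existence, and the second gives the decay.
\item[(2)]
We attach a weight $t^{-\delta}$ to each commuting vector field. These
weights are compatible with the Leibniz rule. The differentiated equations
can then be estimated in absolute value, with no linearization and no
induction on the order.
\item[(3)]
For a single equation, unlike the systems in \cite{KMS}, a change of
unknown removes $F_{\rm q}$. Null form estimates and the ghost weight are
therefore not needed.
\end{itemize}
We quote only the classical local theory, the energy inequality, and
H\"ormander's $L^1$--$L^\infty$ estimate for the linear wave equation. The
earlier proof relies on these too.
\end{rmk}

\begin{rmk}
The reduction to an equation along rays goes back to John~\cite{J} and
H\"ormander~\cite{Hor1}. We follow \cite{KMuS} and \cite{KMS} in coupling
it with the $L^1$--$L^\infty$ estimate. The idea of interpolating two
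pointwise bounds and using the finite order of the zeros of $P$ is from
\cite{NST}. The change of unknown in (3) is Nirenberg's (see \cite{Kl1};
cf.\ \cite{Go}). The function in (1) is an instance of the familiar
functional ``squared distance plus time multiplied by energy'' for convex
gradient flows. The weights in (2) encode the common practice of allowing
higher derivatives to grow slightly faster.
\end{rmk}

Section~\ref{sec_point} states the pointwise estimate on which the theorem
rests, and Section~\ref{sec_key} contains two calculus lemmas. We deduce
Theorem~\ref{thm} in Section~\ref{sec_proof} and compare exponents with
\cite{NST} in Section~\ref{sec_rate}. The pointwise estimate is proved in
full in Section~\ref{sec_lem}.

%==========================================================================
\section{A pointwise estimate under ({\bf A})}\label{sec_point}
%==========================================================================
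Let $f$ and $g$ be supported in $\{|x|\le R\}$. From here on we translate
time so that \emph{the data are given at $t=t_0:=R+4$}. We write
\[
r=|x|,\qquad \omega=x/r,\qquad q=t-r.
\]
By finite speed of propagation, $u$ vanishes for $q\le1$. All pointwise
estimates below are understood in the region $1\le q\le t$. We take
$\eps\le1$, and constants $C$ never depend on $\eps$.

\begin{lem}\label{lem_point}
Let the quadratic null condition and $({\bf A})$ hold, and fix
$0<\kappa<1/2$. For sufficiently small $\eps$ the solution is global, and
\begin{align}\label{point}
t|\pa u|^2+P(\omega)\,t^2|\pa u|^4\log t\le C\eps^2q^{\kappa-2},
\qquad t\ge t_0.
\end{align}
\end{lem}

We first show how this implies the theorem, and prove it in
Section~\ref{sec_lem}.

%==========================================================================
\section{Key lemmas}\label{sec_key}
%==========================================================================
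The first lemma is the source of the left-hand side of \eqref{point}.

\begin{lem}\label{lem_ode}
Let $a$ be a constant, and let $y'=-\dfrac{a}{2r}y^3+h$ on a subinterval of
$\{r\ge1\}$. Then
\[
(y^2+ay^4\log r)'\le(2y+4ay^3\log r)\,h.
\]
\end{lem}
\begin{proof}
The left side minus the right side equals
\[
-\frac{a}{2r}y^3(2y+4ay^3\log r)+\frac{ay^4}{r}
=-\frac{2a^2y^6\log r}{r}\le0. \qedhere
\]
\end{proof}

The second lemma handles the angular integral. Suppose that $P\ge0$ and
$P\not\equiv0$, and put $\Psi(\theta)=P(\cos\theta,\sin\theta)$. Let $m$ be
the largest order of a zero of $\Psi$. If there are no zeros, set $m=0$ and
$1/m=\infty$. Since $e^{3i\theta}\Psi(\theta)$ is a nonzero polynomial of
degree at most six in $e^{i\theta}$, and $\Psi\ge0$, we have
$m\in\{0,2,4,6\}$.

\begin{lem}\label{lem_angle}
If $\gamma>0$ and $m\gamma\ne1$, then
\[
\int_0^{2\pi}\frac{d\theta}{(1+\ell\Psi(\theta))^\gamma}
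\le\frac{C}{(1+\ell)^{\min\{\gamma,1/m\}}}\qquad\text{for all }\ell\ge0.
\]
\end{lem}
\begin{proof}
We may assume $\ell\ge1$. Every $\theta_*$ has a neighborhood on which
$\Psi(\theta)\ge c|\theta-\theta_*|^m$ for some $c>0$. By compactness, the
integral is at most $C\int_0^1(1+\ell s^m)^{-\gamma}ds$. If $m\gamma<1$,
bound this by $C\ell^{-\gamma}\int_0^1s^{-m\gamma}ds$. If $m\gamma>1$,
rescale to bound it by $C\ell^{-1/m}\int_0^\infty(1+s^m)^{-\gamma}ds$.
\end{proof}

%==========================================================================
\section{Proof of Theorem~\ref{thm}}\label{sec_proof}
%==========================================================================
Fix $0<\gamma<1/2$ with $m\gamma\ne1$, and then $0<\kappa<1/2$ with
$(2-\kappa)(1-\gamma)>1$. Put $z=\eps^{-2}t|\pa u|^2$ and
$\ell=\eps^2\log t$. Then \eqref{point} reads
$z+\ell Pz^2\le Cq^{\kappa-2}$. In particular $z$ is bounded, so
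\[
z\le Cq^{\kappa-2}\qquad\text{and}\qquad(1+\ell P)z^2\le Cq^{\kappa-2}.
\]
Consequently
\[
z=z^{1-2\gamma}(z^2)^\gamma\le
Cq^{-(2-\kappa)(1-\gamma)}(1+\ell P)^{-\gamma}.
\]
Integrate in polar coordinates, using $r\le t$ and Lemma~\ref{lem_angle}:
\begin{align}
\|u(t)\|_E^2
&\le C\eps^2\int_1^\infty\frac{dq}{q^{(2-\kappa)(1-\gamma)}}
\int_0^{2\pi}\frac{d\theta}{(1+\ell\Psi(\theta))^\gamma}\notag\\
&\le\frac{C\eps^2}{(1+\eps^2\log t)^{\min\{\gamma,1/m\}}}.\label{rate}
\end{align}
The choice $\gamma=1/3$ is always allowed, and it makes the last exponent
at least $1/6$. In the original time variable, $\log t$ becomes
$\log(t+t_0)\ge\log(t+2)$. This proves the theorem. \qed

%==========================================================================
\section{Remarks on the decay rates}\label{sec_rate}
%==========================================================================
For $m>0$, Section~5 of \cite{NST} gives every exponent $\lambda<1/(2m)$.
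For $m=0$, every $\lambda<1/4$ is given by \cite{KMS}. Estimate
\eqref{rate} contains all of these rates, and two endpoints as well.
\begin{itemize}
\item[(1)]
If $m=0$ or $2$, taking $\gamma=2\lambda$ gives every $\lambda\in(0,1/4)$,
with $\eps_0$ and $C$ depending on $\lambda$. Examples are
$F=-(\pa_tu)^3$ and $F=-(\pa_1u)^2\pa_tu$.
\item[(2)]
If $m=4$, taking $\gamma=1/3$ gives $\lambda=1/8$. This applies to the
example $F=-(\pa_1u)^2(\pa_tu+\pa_2u)$ of \cite{NST}.
\item[(3)]
If $m=6$, the same choice gives $\lambda=1/12$. This applies to their
example $F=-(\pa_tu+\pa_2u)^3$.
\end{itemize}

\begin{rmk}
For derivative Schr\"odinger equations, the corresponding endpoint was
obtained in \cite{LNSS} from asymptotics of the profile, together with a
lower bound. We make no claim about lower bounds here.
\end{rmk}

%==========================================================================
\section{Proof of Lemma~\ref{lem_point}}\label{sec_lem}
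%==========================================================================
Put $\mu=\kappa/8<1/16$ and $\delta=\mu/7$. By the classical local theory
(see \cite{So}), there is a unique smooth solution, and it can be continued
as long as $u$ and $\pa u$ remain bounded. We work on an interval $[t_0,T]$
on which it exists. Constants may depend on $F$, $f$, $g$ and $\kappa$, but
not on $T$, $\eps$, or the number $\eta$ introduced in Step~2.

\step{Step 1}
\emph{Linear tools.}
Consider the vector fields of Klainerman~\cite{Kl2},
\[
\pa_0,\ \pa_1,\ \pa_2,\quad S=t\pa_t+r\pa_r,\quad
\Omega=x_1\pa_2-x_2\pa_1,\quad L_j=t\pa_j+x_j\pa_t\ \ (j=1,2).
\]
Let $\Gamma^\alpha$ run over the products of these fields in any order,
where $|\alpha|$ is the number of factors. Set
\[
|\phi|_k=\sum_{|\alpha|\le k}|\Gamma^\alpha\phi|,\qquad
[\phi]_k=\sum_{|\alpha|\le k}t^{-\delta|\alpha|}|\Gamma^\alpha\phi|.
\]
The fields commute with $\Box$, except that $\Box S=(S+2)\Box$. Their
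commutators with $\pa_j$ are constant linear combinations of
$\pa_0,\pa_1,\pa_2$. Since commutation only produces terms of lower order,
$[\pa\phi]_k$ is comparable to
$\sum_{|\alpha|\le k}t^{-\delta|\alpha|}|\pa\Gamma^\alpha\phi|$, and
$t^{-\delta|\alpha|}|\Box\Gamma^\alpha\phi|\le C[\Box\phi]_{|\alpha|}$.
The same holds without the weights.

Let $\phi$ be smooth on $[t_0,T]\times\R^2$ and vanish for $q\le1$. The
energy inequality and H\"ormander's estimate are
\begin{align}
\|\pa\phi(t)\|_{L^2}&\le\|\pa\phi(t_0)\|_{L^2}
+\int_{t_0}^t\|\Box\phi(s)\|_{L^2}\,ds,\label{energy}\\
t^{1/2}\|\phi(t)\|_{L^\infty}&\le C\big\||\phi|_2(t_0)\big\|_{L^2}
+C\int_{t_0}^ts^{-1/2}\big\||\Box\phi|_1(s)\big\|_{L^1}\,ds.\label{hor}
\end{align}
For \eqref{hor} see \cite{Hor2}; it is stated with the data term in
\cite[Section~2.1]{KMS}. Our translation of time only replaces the fields
by fixed linear combinations of them.

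We also need two elementary inequalities (cf.\ Lindblad~\cite{Li}):
\begin{align}\label{hardy}
q|\pa\phi|\le C|\phi|_1,\qquad\|\phi/q\|_{L^2}\le2\|\pa\phi\|_{L^2}.
\end{align}
The first follows from $(t^2-r^2)\pa_t=tS-x_1L_1-x_2L_2$ and
$t\pa_j=L_j-x_j\pa_t$. For the second, $\pa_r(1/q)=1/q^2$ gives
\[
\int_0^{t-1}\frac{\phi^2}{q^2}\,r\,dr
=-\int_0^{t-1}\frac{2r\phi\,\pa_r\phi+\phi^2}{q}\,dr
\le2\int_0^{t-1}\frac{|\phi|}{q}\,|\pa_r\phi|\,r\,dr.
\]
Now integrate in $\omega$ and apply the Cauchy--Schwarz inequality.

\step{Step 2}
\emph{Decay with a small loss.}
The quadratic form $F_{\rm q}$ vanishes on the light cone, so
$F_{\rm q}(p)=b(p_0^2-p_1^2-p_2^2)$ for some $b\in\R$. Put
$v=\int_0^ue^{-bs}ds$. Then $e^{-bu}=1-bv$, $\pa v=e^{-bu}\pa u$, and
\[
\Box v=(1-bv)\,(F-F_{\rm q})\Big(\frac{\pa v}{1-bv}\Big).
\]
By \eqref{eq}--\eqref{data}, each derivative of $v$ at $t=t_0$ is $O(\eps)$.
Let $0<\eta\le1$ satisfy $|b|\eta\le1/2$, and \emph{assume} that
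\begin{align}\label{boot}
M(t):=\sup_x\big(t^{1/2}[\pa v]_2+|v|_3\big)\le\eta
\qquad\text{for }t_0\le t\le T.
\end{align}
Then $|u|\le2|v|$ and $|\pa u|\le2|\pa v|$. Taylor's formula gives smooth
functions $N_{jkl}$ such that
\begin{align}
\Box v&=\sum_{j,k,l}N_{jkl}(v,\pa v)\,\pa_jv\,\pa_kv\,\pa_lv\notag\\
&=F_{\rm c}(\pa v)+O\big(|v|_1|\pa v|^3\big).\label{cubic}
\end{align}

Apply $\Gamma^\alpha$ with $|\alpha|\le5$ to the sum. Each resulting term
is a bounded coefficient times a product of factors $\Gamma^\beta\pa_jv$
and $\Gamma^\beta v$. At least three factors are of the first kind. The
orders $|\beta|$ add up to $|\alpha|$, so the weight $t^{-\delta|\alpha|}$
distributes exactly over the factors. At most one factor has order above
two, and the other weighted factors are bounded by \eqref{boot}. Hence
\begin{align}\label{leibniz}
[\Box v]_2\le C[\pa v]_2^3,\qquad
[\Box v]_5\le C[\pa v]_2^2\big([\pa v]_5+[\pa v]_2[v]_5\big).
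\end{align}
Put $E(t)=\|[\pa v]_5\|_{L^2}$. By \eqref{hardy} we have
$[\pa v]_2\le C|v|_3/q\le C/q$ and $\|[v]_5/q\|_{L^2}\le CE$. The last
parenthesis in \eqref{leibniz} thus has $L^2$ norm at most $CE$, and
\eqref{boot} yields
\[
\|[\Box v]_5\|_{L^2}\le C\eta^2t^{-1}E,\qquad
\|[\Box v]_5\|_{L^1}\le Ct^{-1/2}E^2.
\]
Apply \eqref{energy} to $\Gamma^\alpha v$ for $|\alpha|\le5$. Because the
weights are nonincreasing in time,
\[
E(t)\le C\eps+C\eta^2\int_{t_0}^tE(s)\,\frac{ds}{s}.
\]
Take $\eta$ so small that $C\eta^2\le\delta$ here. Gronwall's inequality
gives $E\le C\eps t^\delta$, and so
\[
\big\||\Box v|_5\big\|_{L^1}\le t^{5\delta}\|[\Box v]_5\|_{L^1}
\le C\eps^2t^{7\delta-1/2}=C\eps^2t^{\mu-1/2}.
\]
Applying \eqref{hor} to $\Gamma^\alpha v$ for $|\alpha|\le4$, and then
\eqref{hardy}, we obtain
\begin{align}\label{rough}
|v|_4\le C\eps t^{\mu-1/2},\qquad t^{1/2}|\pa v|_2\le C\eps t^\mu/q.
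\end{align}

\step{Step 3}
\emph{Integration along rays.}
The region $W=\{t_0q\le t\le T,\ q\ge1\}$ is a union of rays on which $q$
and $\omega$ are constant. Each ray starts at $t=t_0q$. In $W$ we have
$t\ge r\ge t/2\ge\sqrt t$. Let $\pa_\pm=\pa_t\pm\pa_r$, so that $\pa_+$ is
differentiation along a ray, parametrized by either $t$ or $r$. For
$|\alpha|\le2$, define on $W$
\[
U_\alpha=-\tfrac12\pa_-(r^{1/2}\Gamma^\alpha v).
\]
With $\omega^\perp=(-\omega_2,\omega_1)$, we have the identities
\begin{gather*}
(t+r)\pa_+=S+\omega_1L_1+\omega_2L_2,\qquad
\nabla_x=\omega\,\pa_r+r^{-1}\omega^\perp\Omega,\\
\pa_+\pa_-(r^{1/2}\phi)=r^{1/2}\Box\phi+r^{-3/2}(\Omega^2+\tfrac14)\phi.
\end{gather*}
The first two show that
$\pa\phi=-\frac12\hat\omega\,\pa_-\phi+O(|\phi|_1/t)$ in $W$. Therefore
\eqref{rough} gives
\begin{gather}
r^{1/2}\pa\Gamma^\alpha v=\hat\omega U_\alpha+O(\eps t^{\mu-1}),\qquad
|U_\alpha|\le C\eps t^\mu/q,\label{profile}\\
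\pa_+U_\alpha=-\tfrac12r^{1/2}\Box\Gamma^\alpha v+O(\eps t^{\mu-2}).
\label{transport}
\end{gather}
In particular, $|U_\alpha|\le C\eps q^{\mu-1}$ at the start of each ray.

Suppose first that $|\alpha|=1$ or $2$. By \eqref{boot}, \eqref{leibniz}
and \eqref{transport},
$|\pa_+U_\alpha|\le C\eta^3t^{\delta|\alpha|-1}+C\eps t^{\mu-2}$. As
$\delta|\alpha|>0$, integration produces no logarithm:
\begin{align}\label{higher}
t^{-\delta|\alpha|}|U_\alpha|\le C(\eps+\eta^3).
\end{align}

For $|\alpha|=0$, write $U=U_\alpha$. From \eqref{cubic}, \eqref{rough} and
\eqref{profile},
\begin{align*}
r^{3/2}\Box v
&=F_{\rm c}\big(\hat\omega U+O(\eps t^{\mu-1})\big)
 +O(\eps^4t^{4\mu-1/2}q^{-3})\\
&=P(\omega)U^3+O(\eps^3t^{4\mu-1/2}q^{-2}).
\end{align*}
Since $1\le q\le t$, equation \eqref{transport} becomes
\[
\pa_+U=-\frac{P(\omega)}{2r}U^3+H,\qquad
|H|\le C\eps t^{4\mu-3/2}q^{-1/2}.
\]
Let $Y=U^2+P(\omega)U^4\log r$. By \eqref{profile},
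$|2U+4PU^3\log r|\le C\eps t^{4\mu}/q$, so Lemma~\ref{lem_ode} gives
\[
\pa_+Y\le C\eps^2t^{8\mu-3/2}q^{-3/2}.
\]
At $t=t_0q$ we have $Y\le C\eps^2q^{2\mu-2}$. Integrating from there, and
recalling that $8\mu=\kappa<1/2$, we find
\begin{align}\label{lyap}
U^2+P(\omega)U^4\log r\le C\eps^2q^{\kappa-2}\qquad\text{in }W.
\end{align}
By $({\bf A})$ the second term is nonnegative. Thus $|U|\le C\eps$, and
\eqref{higher} holds for $|\alpha|=0$ too.

\step{Final step}
Extend $U_\alpha$ by zero outside $W$. Then, everywhere,
\begin{align}\label{all}
t^{1/2}|\pa\Gamma^\alpha v|\le C|U_\alpha|+C\eps t^{\mu-1},
\qquad|\alpha|\le2.
\end{align}
In $W$ this follows from \eqref{profile}. Outside $W$ it follows from
\eqref{rough}, because $q>t/t_0$ there. Combining \eqref{all},
\eqref{higher} and the first bound in \eqref{rough}, we get
\[
M(t)\le C_*(\eps+\eta^3)\qquad\text{for }t_0\le t\le T,
\]
with $C_*$ independent of $T$, $\eps$ and $\eta$.

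Fix $\eta$ satisfying the restrictions of Step~2 and $C_*\eta^2\le1/4$.
Then take $\eps$ so small that $C_*\eps\le\eta/4$ and $M(t_0)\le\eta/2$.
We have shown that $M\le\eta$ on $[t_0,T]$ implies $M\le\eta/2$ there.
Since $M$ is continuous, \eqref{boot} holds throughout the lifespan. Hence
$u$ and $\pa u$ stay bounded, the solution is global, and all the estimates
above hold for every $t\ge t_0$.

Finally, use $|\pa u|\le2|\pa v|$, \eqref{all} and \eqref{lyap}. As
$\log t\le2\log r$ in $W$, and $t^{2\mu-2}\log t$ is bounded,
\begin{align*}
t|\pa u|^2+P\,t^2|\pa u|^4\log t
&\le C(U^2+PU^4\log t)+C\eps^2t^{2\mu-2}\\
&\le C\eps^2q^{\kappa-2}.
\end{align*}
This is \eqref{point}. \qed

%==========================================================================
\end{document}
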